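\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{Graph Isomorphism for disk graphs, square graphs\\ and unit grid intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphism of intersection graphs of axis-parallel unit squares can be decided in polynomial time.
We show that once the objects may be scaled, the problem is as hard as general graph isomorphism, whatever their shape.
More precisely, for every convex body in the plane, the intersection graphs of its homothetic copies form a GI-complete class.
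This covers disk graphs and square graphs.
For disks, two radii with ratio arbitrarily close to one suffice.
We also prove GI-completeness for unit grid intersection graphs and for posets of dimension three, and we show that every finite group is an automorphism group in each of these classes.
These results answer questions of Neuen, of Uehara, and of Klav\'ik and Zeman.
All reductions rest on ways to reorder parallel paths in the plane without changing the abstract graph.
\end{abstract}

\section{Introduction}

The Graph Isomorphism Problem can be solved in quasipolynomial time \cite{babai}, but no polynomial-time algorithm is known.
For a restricted graph class, one usually aims either to find such an algorithm or to prove that the class is GI-complete, which means that the restriction does not make the problem easier.
Both outcomes occur for classes defined by geometric objects.
There are efficient algorithms for interval graphs \cite{lb}, permutation graphs \cite{colbourn} and planar graphs \cite{hw}.
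Grid intersection graphs, and hence intersection graphs of axis-parallel rectangles, are GI-complete \cite{ueh08}, and so are trapezoid graphs \cite{takaoka}.

Some of the most familiar classes lie between these two groups.
Disk graphs, the intersection graphs of disks of arbitrary radii, contain both the planar graphs and the unit disk graphs of Clark, Colbourn and Johnson \cite{ccj}.
Square graphs are defined in the same way by axis-parallel squares.
Neuen \cite{neuen} gave a polynomial-time isomorphism test for \emph{unit} square graphs and asked about squares of arbitrary size.
He pointed out that the reduction for rectangles needs large induced complete bipartite graphs, which squares cannot represent, so that an efficient test might exist.
The same obstacle applies to disks.
He also repeated a question of Uehara \cite{ueh08,ueh14} on unit grid intersection graphs, which are defined by horizontal and vertical segments of length one.
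Uehara \cite{ueh14} had proved GI-completeness for such segments on a torus, leaving the plane open.
A similar gap concerns partial orders.
Comparability graphs of dimension two are the permutation graphs.
Klav\'ik and Zeman \cite{kz1,kz2} showed that those of dimension four are GI-complete and realize all finite groups as automorphism groups, and they asked which groups occur in dimension three.

In this paper we settle all of these cases.
We prove that for \emph{every} convex body $K$ in the plane, the intersection graphs of scaled and translated copies of $K$ are GI-complete (Theorem~\ref{thm:homothets}).
This includes disk graphs and square graphs, as well as max-tolerance graphs, which arise when $K$ is a triangle \cite{kkls}.
For disks, hardness already holds if only the radii $1$ and $\rho$ are allowed, for any fixed $\rho$ with $1<\rho<2$ (Theorem~\ref{thm:disks}).
The construction for triangles also gives GI-completeness for posets of dimension three (Theorem~\ref{thm:posets}), so the hard cases begin exactly where the algorithm for permutation graphs ends.
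Finally, unit grid intersection graphs are GI-complete (Theorem~\ref{thm:ugig}).
In each of the classes, every finite group occurs as an automorphism group.

We start, as usual, by replacing the edges of the input graph by long paths of equal length.
These paths are drawn as a bundle of parallel strands, and on the way from one end of the bundle to the other the strands must be reordered.
It is easy to let two strands cross, but a crossing creates additional edges.
These edges depend on the drawing and destroy the isomorphism invariance of the reduction.
We therefore build gadgets that can be drawn in many ways, each performing a different permutation of the strands, while all drawings have the same intersection graph.
The gadgets do create additional edges, but these join all strands to all strands and so carry no information.

The gadgets are the new part of this work.
Uniform subdivisions are a standard tool and are also used in \cite{kz1}.
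To recover the subdivision from the final graph we compare neighborhoods, following the near-twin method of Gajarsk\'y et al.\ \cite{ghlor}.
Arranging many disks close to a tangent pair is a familiar device, see for example \cite{az,bonamy}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:layered} contains the common part of the reductions.
Sections~\ref{sec:disks}, \ref{sec:homothets} and~\ref{sec:grid} give the geometric constructions and can be read independently of each other.
Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs}

All graphs are finite and simple.
We write $N(v)$ for the neighborhood of a vertex $v$, $X\triangle Y$ for the symmetric difference of two sets, and $[n]=\{1,\dots,n\}$.
A class is \emph{GI-complete} if isomorphism of arbitrary graphs reduces in polynomial time to isomorphism of members of the class.
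It is \emph{universal} if every finite group is isomorphic to the automorphism group of a member.
The graphs of minimum degree at least three are GI-complete, since one can add three vertices adjacent to all other vertices.
They are also universal, since every finite group is the automorphism group of a cubic graph \cite{frucht}.

\subsection{Geometric classes}

A \emph{convex body} is a compact convex set $K\subseteq\mathbb R^2$ with non-empty interior.
A \emph{homothet} of $K$ is a set $z+\lambda K$ with $z\in\mathbb R^2$ and ratio $\lambda>0$.
A \emph{$K$-graph} is the intersection graph of a finite family of homothets of $K$.
This class does not change if $K$ is replaced by its image under an affine bijection.
By $D(z,s)$ we denote the closed disk with center $z$ and radius $s$.

A \emph{unit grid intersection graph} is the intersection graph of horizontal and vertical segments of length one, where parallel segments are disjoint.
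A finite poset has \emph{dimension} at most $d$ if it embeds into $\mathbb R^d$ with the coordinatewise order.
Its \emph{height} is the largest size of a chain, and its \emph{comparability graph} joins every two distinct comparable elements.

\section{Layered Graphs}
\label{sec:layered}

Our graphs are assembled from two parts.
The first encodes the input, and the second depends only on its size.

\begin{definition}
A \emph{wiring} of width $n$ is a triple $W=(I,\mathcal A,\mathcal B)$, where $I$ is a set of $n$ \emph{strands} and $\mathcal A,\mathcal B$ are partitions of $I$ into classes of size at least two.
An \emph{order} is a bijection $I\to[n]$ assigning a \emph{position} to every strand.
It is \emph{initial} if every class of $\mathcal A$ occupies consecutive positions, and \emph{final} if every class of $\mathcal B$ does.
\end{definition}

\begin{definition}
A \emph{pattern} is a pair $P=(T,R)$, where $T\geq1$ and $R$ is a symmetric relation on $\{0,\dots,T+1\}$ that contains no pair $(t,t+1)$.
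Pairs $(t,t)$ are allowed.
The vertex set of the graph $G(W,P)$ is the disjoint union of the \emph{layers} $L_0=\mathcal A$, $L_t=I\times\{t\}$ for $t\in[T]$, and $L_{T+1}=\mathcal B$.
The vertices in $L_0$ and $L_{T+1}$ are the \emph{terminals}.
There are two kinds of edges.
\begin{enumerate}
\item For $A\in\mathcal A$, $B\in\mathcal B$ and $i\in A\cap B$, there is a path $A,(i,1),\dots,(i,T),B$ of \emph{thin} edges.
\item For $(s,t)\in R$, every two distinct vertices $u\in L_s$ and $v\in L_t$ are joined by a \emph{thick} edge.
\end{enumerate}
\end{definition}

The graph $G(W,P)$ carries no colors.
We first show that the two kinds of edges can still be told apart.

\begin{lemma}
\label{la:thin}
Suppose that every vertex of $G(W,P)$ lies on at most $d$ thin edges and that every layer has more than $4d+4$ vertices.
Let $X_u=\{u' \mid |N(u)\triangle N(u')|\leq 2d+2\}$.
Then an edge $uv$ is thin if and only if $v$ has at most $d$ neighbors in $X_u$.
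\end{lemma}

\begin{proof}
For $u\in L_s$ let $R(u)$ be the union of the layers $L_t$ with $(s,t)\in R$.
Then $|N(u)\triangle R(u)|\leq d+1$.
If $R(u)=R(u')$, it follows that $u'\in X_u$.
Otherwise $R(u)\triangle R(u')$ contains a whole layer, and so $u'\notin X_u$.
Thus $X_u=\{u'\mid R(u')=R(u)\}$, and this set contains the layer of $u$.

If $uv$ is thick, then $v\in R(u)$, so $v$ is adjacent to all of $X_u\setminus\{v\}$.
These are more than $d$ vertices.
If $uv$ is thin, then $v\notin R(u)$, so all edges from $v$ to $X_u$ are thin.
\end{proof}

\begin{definition}
A graph class $\mathcal C$ \emph{absorbs wirings} if there are a number $n_0$ and patterns $P_n=(T_n,R_n)$ such that $G(W,P_n)\in\mathcal C$ for every wiring $W$ of width $n\geq n_0$.
We require that $T_n$ is polynomially bounded and that $P_n$ is computable in time polynomial in $n$.
\end{definition}

\begin{theorem}
\label{thm:reduction}
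A class that absorbs wirings is GI-complete and universal.
\end{theorem}

\begin{proof}
Let $H$ be a graph of minimum degree at least three with $h$ vertices and $m$ edges.
Subdivide every edge $q=\max\{4h+4,n_0\}$ times to obtain a graph $H'$.
Let $I$ be the set of pairs $(v,e)$, where $e$ is an edge of $H'$ and $v$ is an end of $e$.
Grouping these pairs by $v$ gives a partition $\mathcal A$, and grouping them by $e$ gives a partition $\mathcal B$.
This is a wiring $W$ of width $n=2(q+1)m$.
The graph $G_H=G(W,P_n)$ belongs to the class and is computable in polynomial time.
Lemma~\ref{la:thin} applies to it with $d=h$.

The thin edges of $G_H$ form a copy of $H$ in which every edge is replaced by a path.
All these paths have the same length, and each of them runs $q+1$ times from layer $0$ to layer $T_n+1$ and back.
Within the graph of thin edges, $V(H)$ is therefore the set of vertices of degree at least three, and the layer of a vertex is determined by its distance from this set.

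Let $\tilde H$ be a second graph of minimum degree at least three with $h$ vertices and $m$ edges.
An isomorphism $H\to\tilde H$ extends uniquely to the graphs of thin edges.
The extension preserves layers and hence is an isomorphism $G_H\to G_{\tilde H}$.
Conversely, every isomorphism $G_H\to G_{\tilde H}$ preserves thin edges by Lemma~\ref{la:thin}, so it arises in this way.
We conclude that $H\cong\tilde H$ if and only if $G_H\cong G_{\tilde H}$, and that $\Aut(G_H)\cong\Aut(H)$.
\end{proof}

It remains to represent the graphs $G(W,P_n)$ geometrically.
Each construction leads the strands through a sequence of \emph{rounds} that turn an initial order into a final one.
The representation may depend on these orders, but the pattern may not.
The reduction itself never computes the representation.

\section{Disks with Two Radii}
\label{sec:disks}

Fix $\rho$ with $1<\rho<2$.
After scaling we may work with disks of \emph{diameters} $1$ and $\rho$.
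All centers will be close to the $y$-axis.
The strands follow a column of disks upward, turn around, go down, and turn around again.
At the second turn one strand uses a larger disk than the others, which allows it to pass around a neighbor.

\subsection{The pattern}

There are $m=3n^2$ rounds of ten layers each, so $T=10m$.
For $0\leq k<m$ and $j\in[10]$, let $J_{10k+j}$ be the $j$-th of the following intervals, shifted by $4\rho k$.
\begin{center}
\begin{tabular}{ccccc}
$j=1$ & $j=2$ & $j=3$ & $j=4$ & $j=5$\\
$[1-2\rho,1-\rho]$ & $[1-\rho,2-\rho]$ & $[2-\rho,2]$ & $[2,3]$ & $[1,2]$\\[6pt]
$j=6$ & $j=7$ & $j=8$ & $j=9$ & $j=10$\\
$[0,1]$ & $[-1,0]$ & $[0,\rho]$ & $[\rho,\rho+1]$ & $[\rho+1,2\rho+1]$
\end{tabular}
\end{center}
Let $J_0$ be the unit interval that touches $J_1$ from below, and let $J_{T+1}$ be the unit interval that touches $J_T$ from above.
All these intervals have length $1$ or $\rho$.
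We have
\[
1-2\rho<-\rho<-1<1-\rho<0<2-\rho<1<\rho<2<\rho+1<3<2\rho+1.
\]
Two facts can be read off from these inequalities.
First, $J_s\cap J_t$ is a single point if and only if $|s-t|=1$.
Second, extending the seventh interval $[-1,0]$ to $[-\rho,0]$ does not change which intervals overlap it, touch it or miss it.
Let $R$ consist of the pairs $(s,t)$ for which the interiors of $J_s$ and $J_t$ meet.
Then $P_n=(T,R)$ is a pattern, and it does not depend on $\rho$.

\subsection{The representation}

\begin{lemma}
\label{la:disks}
For every wiring $W$ of width $n$, the graph $G(W,P_n)$ is an intersection graph of disks with diameters $1$ and $\rho$.
\end{lemma}

\begin{proof}
A \emph{placement} assigns distinct integers to the strands.
A \emph{move} selects one strand, the \emph{mover}, and changes its integer by at most two so that the result is again a placement.
Start with an initial order multiplied by two.
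Strands at $2j$ and $2j+2$ can be exchanged by three moves: the first strand goes to $2j+1$, the second to $2j$, and the first to $2j+2$.
Hence $m$ moves, some of them trivial, lead to a final order multiplied by two.
We carry out one move in each round.
Let $p_t$ be the placement before the move if $t$ is one of the first seven layers of its round, and the placement after the move otherwise.

Choose $\alpha,\beta,\eta>0$ with
\begin{equation}
\label{eq:abc}
\frac1{1+\rho}<\alpha-\eta<\alpha<\frac12,
\qquad
\frac1{2\rho}<\beta-\eta<\beta<\frac1{1+\rho}.
\end{equation}
Define offsets $u_1=0,u_2,\dots,u_T$ as follows.
The offset increases by $\alpha$ from layer $5$ to layer $6$ of each round, decreases by $\beta$ from layer $8$ to layer $9$, and stays the same otherwise.
Let $\delta>0$ be sufficiently small in terms of $n$ and the constants above.
The vertex $(i,t)$ is represented by the disk of diameter $|J_t|$ with center $(\delta p_t(i),\,c_t+\delta^2u_t)$, where $c_t$ is the midpoint of $J_t$.
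In every round we make three changes for the mover.
\begin{enumerate}
\item Its disk in layer $6$ is lowered by $\alpha\delta^2$.
\item Its disk in layer $8$ is lowered by $\beta\delta^2$.
\item Its disk in layer $7$ has diameter $\rho$. The center is horizontally halfway between the centers of its disks in layers $6$ and $8$, and the highest point is $\eta\delta^2$ below the highest points of the other disks of layer $7$.
\end{enumerate}

Suppose that two disks have diameters with sum $d$, and that their centers differ by $k\delta$ horizontally and by $d/2-s\delta^2$ vertically.
We call $k$ the \emph{shift} and $s$ the \emph{depth} of the pair.
The disks meet if and only if $k^2+s^2\delta^2\leq ds$.
So for small $\delta$,
\begin{equation}
\label{eq:test}
\text{they meet if } k=s=0 \text{ or } k^2<ds,\qquad\text{and they are disjoint if } k^2>ds.
\end{equation}

Let a class of $\mathcal A$ occupy the integers $2a,2a+2,\dots,2b$ in the first placement.
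We represent it by a disk of diameter $1$ below layer $1$, whose center has abscissa $(a+b)\delta$ and whose depth with the disks of layer $1$ is $(b-a+1)^2/(1+\rho)$.
The shift is at most $b-a$ for strands of the class and at least $b-a+2$ for all other strands.
By \eqref{eq:test}, the disk meets exactly the required disks of layer $1$.
The classes of $\mathcal B$ are placed in the same way above layer $T$.

\medskip\noindent\textit{Claim 1:} If $|s-t|\neq1$, then two disks of layers $s$ and $t$ meet if and only if $(s,t)\in R$.

\smallskip\noindent
As $\delta\to0$, each disk of layer $t$ tends to the disk with diameter $\{0\}\times J_t$, where the mover in layer $7$ uses the extended interval.
By the two facts above, the limits have a common interior point if $(s,t)\in R$ and are disjoint otherwise.

\medskip\noindent\textit{Claim 2:} For $1\leq t<T$, the disks of $(i,t)$ and $(i',t+1)$ meet if and only if $i=i'$.

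\smallskip\noindent
Suppose first that the large disk of the mover in layer $7$ is not involved.
Then the shift is $0$ if $i=i'$ and at least $1$ otherwise.
The depth is $0$, with the following possible exceptions.
Between layers $5,6$ and between layers $6,7$ it may be $\alpha$, and here $d=2$.
Between layers $7,8$ and between layers $8,9$ it may be $\beta$, and here $d=1+\rho$.
In all cases $0\leq ds<1$ by \eqref{eq:abc}, so the claim follows from \eqref{eq:test}.

Now consider the large disk.
Its depth with the disks of other strands in layers $6$ and $8$ is $-\eta$, so it misses them.
Its shift with the mover's disks in these layers is at most $1$, and $ds$ equals $(1+\rho)(\alpha-\eta)$ and $2\rho(\beta-\eta)$, respectively.
Both numbers exceed $1$, so it meets both disks.
\end{proof}

Theorem~\ref{thm:reduction} now gives our first result.

\begin{theorem}
\label{thm:disks}
For every $\rho$ with $1<\rho<2$, the intersection graphs of disks with radii $1$ and $\rho$ are GI-complete and universal.
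\end{theorem}

\section{Homothets of a Convex Body}
\label{sec:homothets}

The previous construction uses the curvature of disks, so a different gadget is needed for general shapes.
It consists of a \emph{wall} of $n$ nearly identical translates of $K$, one for each strand.
All strands first pass through the common interior of the wall.
Each of them then returns and uses its own translate as a bridge from the bottom of the wall to the top.
One strand takes a shortcut: it leaves the interior at the top, between any two of the bridges (see Figure~\ref{fig:round}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[fill=gray!20] (0,0) circle (2);
\draw (-4.5,-1) node[left] {$1$} -- (2.8,-1) -- (2.8,-2.5) -- (0.7,-2.5) -- (0.7,-1.87);
\draw[dotted,thick] (0.7,-1.87) -- (0.7,1.87);
\draw (0.7,1.87) -- (0.7,2.5) -- (4.5,2.5) node[right] {$1$};
\draw (-4.5,-0.5) node[left] {$2$} -- (3.3,-0.5) -- (3.3,-3) -- (-0.7,-3) -- (-0.7,-1.87);
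\draw[dotted,thick] (-0.7,-1.87) -- (-0.7,1.87);
\draw (-0.7,1.87) -- (-0.7,3.5) -- (4.5,3.5) node[right] {$2$};
\draw[very thick] (-4.5,0) node[left] {$3$} -- (0,0) -- (0.32,1.84);
\draw[very thick] (0.32,1.95) -- (-0.1,1.95) -- (-0.1,3) -- (4.5,3) node[right] {$3$};
\foreach \x/\y in {-1.73/-1,1.73/-1,-1.94/-0.5,1.94/-0.5,-2/0,0.32/1.84}
 \draw[fill=white] (\x,\y) circle (0.16);
\end{tikzpicture}
\caption{One round, schematically. The wall is gray and the gates are white. Along a dotted line a strand uses its own member of the wall. Strand $3$ is inserted between strands $1$ and $2$.}
\label{fig:round}
\end{figure}

\subsection{A single round}

We may assume that $K$ has diameter $2$ and contains $\tau=(0,1)$ and $(0,-1)$.
Every point $(x,y)\in K$ has distance at most $2$ from both points, and therefore
\begin{equation}
\label{eq:lens}
|y|\leq 1-x^2/4 .
\end{equation}
Fix a point $o=(o_1,0)$ and a number $0<r\leq1/2$ with $D(o,2r)\subseteq K$.
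Throughout, $n$ is sufficiently large, and constants in asymptotic notation depend only on $K$.
We use the scales
\[
\lambda=n^{-2},\qquad \delta=n^{-4},\qquad \mu=n^{-9},\qquad \varepsilon=n^{-10}.
\]

A round moves the strand at position $n$ to an arbitrary position $m\in[n]$ and keeps the relative order of the others.
We name the strands by their old positions and write $\pi(j)$ for the new position of strand $j$.
Thus $\pi(n)=m$, and $\pi$ is increasing on $[n-1]$.
Put $y_j=r(j-n)/n$ and $\xi_p=-2p\delta$.
Let $a_j$ and $b_j$ be the left and the right point in which the line $y=y_j$ meets the boundary of $K$.

The \emph{wall} consists of the sets $K_p=K+(\xi_p,0)$ for $p\in[n]$, and strand $j$ owns $K_{\pi(j)}$.
The \emph{entry gate} of strand $j$ is $a_j+\lambda(K-o)$.
Its \emph{exit gate} is $b_j+\lambda(K-o)$ if $j<n$.
The exit gate of strand $n$ is
\[
S=\tau+\lambda(K-\tau)+(\xi_m+\delta,0)\ \subseteq\ K+(\xi_m+\delta,0).
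\]
Strand $j$ also has four polygonal curves, which we give by their corners.
\begin{enumerate}
\item The \emph{input curve} runs from $(-5,y_j)$ to the point $a_j-(\lambda r,0)$ of the entry gate.
\item The \emph{inner curve} joins the two gates. It starts at $a_j+(\lambda r,0)$. For $j<n$ it runs straight to $b_j-(\lambda r,0)$. For $j=n$ it runs to $o$ and then to $\tau+\lambda(o-\tau)$. This point lies in $S$, since $|\xi_m+\delta|=o(\lambda)$.
\item The \emph{return curve} joins the exit gate to $K_{\pi(j)}$. For $j<n$ its corners are
\[
b_j+(\lambda r,0),\quad (3+\tfrac jn,\,y_j),\quad (3+\tfrac jn,\,-2-\tfrac jn),\quad (\xi_{\pi(j)},\,-2-\tfrac jn),\quad (\xi_{\pi(j)},-1).
\]
For $j=n$ it is the segment from $w+(\xi_m+\delta,0)\in S$ to $w+(\xi_m,0)\in K_m$, where $w=\tau+\mu(o-\tau)=(\mu o_1,1-\mu)$.
\item The \emph{output curve} starts in $K_{\pi(j)}$. Its corners are $(\xi_{\pi(j)},1)$, $(\xi_{\pi(j)},3+y_{\pi(j)})$ and $(5,3+y_{\pi(j)})$.
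\end{enumerate}
The gates and wall members named in this list are the \emph{ends} of the respective curve.
All curves other than the inner ones are called \emph{outer}.

\begin{lemma}
\label{la:round}
Let $z$ be a point of a curve $\gamma$ and let $D=D(z,2\varepsilon)$.
\begin{enumerate}
\item If $\gamma$ is inner, then $D$ is contained in every member of the wall. If $\gamma$ is outer, then $D$ misses every member of the wall that is not an end of $\gamma$.
\item The disk $D$ meets at most one end of $\gamma$, and it misses every gate that is not an end of $\gamma$.
\item The gates are pairwise disjoint, and distinct curves have distance more than $4\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the sides of the wall first, and then its top and bottom.

\medskip\noindent\textit{Claim 1:} The inner curves have distance $\Omega(\lambda)$ from the complement of each $K_p$. The input curves, and the first three segments of the return curves for $j<n$, have distance $\Omega(\lambda)$ from each $K_p$.

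\smallskip\noindent
Since $|\xi_p|=o(\lambda)$, it suffices to prove this for $K$.
Let $c=(o_1,y_j)$, so that $D(c,r)\subseteq K$.
A point on the horizontal part of an inner curve has the form $b+\theta(c-b)$ with $b\in\{a_j,b_j\}$ and $\lambda r/2\leq\theta\leq1$.
By convexity, $K$ contains the disk of radius $\theta r$ around it.
The same argument applies to the points $\tau+\theta(o-\tau)$ with $\lambda\leq\theta\leq1$.

Next let $v$ be a point of the line $y=y_j$ outside $K$, at distance $s\geq\lambda r$ from the nearer point $b\in\{a_j,b_j\}$.
Then $b=(1-\theta)v+\theta c$ with $(1-\theta)/\theta=|b-c|/s\leq2/s$.
Suppose that some $v'\in K$ satisfies $|v-v'|<rs/2$.
Then $c'=c+\frac{1-\theta}{\theta}(v-v')$ is an interior point of $K$, and so is $b=(1-\theta)v'+\theta c'$.
This is a contradiction.
The remaining segments in the claim lie in $x\geq3$ or $y\leq-2$ and have distance at least $1$ from $K$.

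\medskip\noindent\textit{Claim 2:} In the region $|y|\geq1-2\mu$, the abscissas of the points of $K_p$ are within $o(\delta)$ of $\xi_p$, and those of $S$ are within $o(\delta)$ of $\xi_m+\delta$.

\smallskip\noindent
This follows from \eqref{eq:lens}, because $\sqrt{8\mu}=o(\delta)$.

\medskip
If $z$ lies on a segment not covered by Claim~1, then $D$ lies in the region of Claim~2.
If this segment is vertical, it has abscissa $\xi_{\pi(j)}$, so $D$ misses $S$ and all wall members except $K_{\pi(j)}$.
If it is the horizontal part of an output curve, then $D$ lies above the wall and all gates.
If it is the return curve of strand $n$, then its abscissas are within $O(\mu)$ of $[\xi_m,\xi_m+\delta]$.
So $D$ misses all $K_p$ with $p\neq m$ and cannot meet both $S$ and $K_m$.
Together with Claim~1 this proves the first statement.

Every gate other than $S$ lies within distance $2\lambda$ of its point $a_j$ or $b_j$.
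This point has distance $\Omega(1/n)$ from the other such points, and from all curves of which the gate is not an end.
Indeed, the lines $y=y_j$ are $r/n$ apart, $|a_j-b_j|\geq2r$, and the inner curve of strand $n$ stays in $y\geq0$.
The gate $S$ lies within distance $O(\lambda)$ of $\tau$.
Apart from the two curves that have $S$ as an end, only the output curves reach the region $y\geq1/2$, and these were treated above.
So the gates are pairwise disjoint, and $D$ meets no gate that is not an end of $\gamma$.
The two ends of an inner curve have distance $\Omega(1)$.
Finally, if $\gamma$ is the return curve of a strand $j<n$ and $D$ meets the exit gate, then $z$ lies on the first segment, and $D$ misses the wall by Claim~1.
This proves the second statement.

Distinct inner curves have distance at least $r/n$.
An inner and an outer curve have distance more than $4\varepsilon$ by the first statement.
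The return curves for $j<n$ are nested, because $\xi_{\pi(j)}$ decreases with $j$, and the output curves are nested as well.
The curves within each of these two families are at least $2\delta$ apart.
The return curve of strand $n$ has distance at least $\mu$ from the output curves.
All remaining pairs of outer curves have distance $\Omega(1/n)$.
\end{proof}

\subsection{Chains}

We next replace the curves by chains of small homothets.
All chains must have the same length.
The following lemma lengthens a chain by exactly one member.
Its proof is the usual shrinking argument for Delaunay graphs.

\begin{lemma}
\label{la:lengthen}
Let $C$ be a homothet of $K$ that meets two disjoint compact sets $X$ and $Y$.
Then there are intersecting homothets $C',C''\subseteq C$ such that $C'$ meets $X$ but not $Y$, and $C''$ meets $Y$ but not $X$.
\end{lemma}

\begin{proof}
Among the homothets contained in $C$ that meet both sets, choose one, $C_0$, of minimum ratio.
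It exists by compactness, since $X$ and $Y$ have positive distance.
Pick $x\in X\cap C_0$ and $y\in Y\cap C_0$.
Let $C'=(x+C_0)/2$ and $C''=(y+C_0)/2$.
Both sets lie in $C_0$ and contain $(x+y)/2$.
The first contains $x$ and the second contains $y$.
By minimality, neither meets both $X$ and $Y$.
\end{proof}

\begin{lemma}
\label{la:homothets}
The class of $K$-graphs absorbs wirings.
\end{lemma}

\begin{proof}
Let $W$ be a wiring of width $n$.
Any initial order can be turned into any final order in $n$ rounds by insertion sort.
The strands that have already been moved occupy the lowest positions in the desired relative order, and the strand at position $n$ is inserted among them.
Translate each round by $(10,3)$ relative to the previous one.
The rounds then lie in consecutive vertical strips, and each output curve continues as the input curve of the same strand in the next round.
We regard these two as one outer curve.

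Let a class of $\mathcal A$ occupy the initial positions $a,\dots,b$, where $a<b$.
Represent it by the homothet in which $(0,-1)$ and $(0,1)$ become $(-5,y_a)$ and $(-5,y_b)$.
This set has diameter less than $1/2$, lies in the strip $y_a\leq y\leq y_b$, and contains the starting points of the input curves of the class.
It has distance $\Omega(1/n)$ from all other curves, gates, wall members and terminals.
The classes of $\mathcal B$ are placed in the same way at the last points of the last output curves.

Every strand is now a sequence of large sets: a terminal, then an entry gate, an exit gate and a wall member for each round, and a second terminal.
Consecutive sets $X,Y$ are joined by a curve of length $O(1)$.
Choose $O(1/\varepsilon)$ points $z$ along this curve, including its endpoints, with gaps of at most $r\varepsilon$.
The homothets $z+\varepsilon(K-o)$ lie in $D(z,2\varepsilon)$, and consecutive ones intersect.
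Among them select a shortest sequence $C_1,\dots,C_\ell$ such that $C_1$ meets $X$, $C_\ell$ meets $Y$, and consecutive members intersect.
We call this a \emph{chain}.
By minimality it forms an induced path in which only $C_1$ meets $X$ and only $C_\ell$ meets $Y$.
We have $\ell\geq2$, since no disk $D(z,2\varepsilon)$ meets both ends.
Apply Lemma~\ref{la:lengthen} to $C_1$ and the disjoint sets $X$ and $C_2$, and replace $C_1$ by the two resulting subsets.
This preserves the stated properties and increases $\ell$ by one.
As $\ell=O(n^{10})$, we can repeat the step until $\ell=n^{11}$.

Every chain member lies in a disk $D(z,2\varepsilon)$ with $z$ on its curve.
By Lemma~\ref{la:round}, the intersecting pairs are therefore the consecutive sets of each strand and, within each round,
\begin{enumerate}
\item any two members of the wall,
\item any member of the wall and any member of an inner chain, and
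\item any member of the wall and any gate, because each gate contains an endpoint of an inner curve.
\end{enumerate}
So the intersection graph is $G(W,P_n)$ with $T_n=(3n+1)n^{11}+3n$.
The relation $R_n$ joins the wall layer of each round to itself, to the two gate layers, and to the layers between the gates.
None of these layers is next to the wall layer, so $P_n$ is a pattern.
It depends only on $n$.
\end{proof}

Together with Theorem~\ref{thm:reduction}, this proves the main result.

\begin{theorem}
\label{thm:homothets}
For every convex body $K$ in the plane, the class of $K$-graphs is GI-complete and universal.
In particular, this holds for square graphs and for disk graphs.
\end{theorem}

\begin{remark}
Only the threshold $n_0$ depends on $K$.
So for any finitely many convex bodies, the graphs that can be represented by each of them are still GI-complete.
\end{remark}

\subsection{Posets of dimension three}

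\begin{theorem}
\label{thm:posets}
The posets of dimension at most three and height at most three are GI-complete and universal.
The same holds for their comparability graphs.
\end{theorem}

\begin{proof}
Take the representation from Lemma~\ref{la:homothets} for the triangle $K=\{(x,y)\mid x,y\geq0,\ x+y\leq1\}$.
For every thin edge choose a point in the intersection of its two sets.
Let $Q$ consist of all homothets and all these points, viewed as singletons and ordered by inclusion.
Each element of $Q$ has the form $\{x\geq a,\ y\geq b,\ x+y\leq c\}$ with $a+b\leq c$.
Mapping it to $(-a,-b,c)$ embeds $Q$ into $\mathbb R^3$.

We determine the comparable pairs.
Every thin edge involves a chain member.
A chain member meets exactly two sets along thin edges, and these two sets are disjoint.
It meets no further set unless it belongs to an inner chain, in which case it also lies in all wall members of its round.
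Hence the point of a thin edge lies in the two sets of that edge and, if one of them belongs to an inner chain, in the wall members of the round.
It lies in no other set.

The same observation shows that a chain member is not contained in a neighbor along a thin edge.
The large sets are too large to be contained in a chain member.
The members of a wall are distinct translates and thus incomparable.
They are larger than the gates, and they contain no gate, since each gate meets a member of an outer chain that misses the wall.
So the only inclusions between homothets are those of inner chain members in the wall members of their round.

It follows that $Q$ has height three and that its comparability graph is $G(W,P_n')$ for a pattern with $T_n'=2T_n+1$.
Here layers of homothets alternate with layers of points.
Each wall layer is related to all layers strictly between the two gate layers of its round.
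Theorem~\ref{thm:reduction} gives the statement for comparability graphs.
By the proof of that theorem, all isomorphisms between the constructed graphs preserve layers.
The direction of a comparability depends only on the two layers, so these maps are exactly the isomorphisms of the posets.
\end{proof}

\section{Unit Grid Intersection Graphs}
\label{sec:grid}

It is convenient to replace segments by colored points.
In this section all distances are taken in the $L_1$-norm.

\begin{lemma}
\label{la:redblue}
Given finitely many red and blue points in the plane, join a red and a blue point if their distance is at most one.
The resulting graph is a unit grid intersection graph.
\end{lemma}

\begin{proof}
Shrink the point set slightly, so that the graph stays the same and no red and blue point have distance exactly one.
Apply the map $(x,y)\mapsto((x+y)/2,(x-y)/2)$.
Now a red and a blue point are adjacent if both coordinates differ by less than $1/2$, and otherwise some coordinate differs by more than $1/2$.
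After a small perturbation no two points share a coordinate.
Center a horizontal unit segment at each red point and a vertical one at each blue point.
\end{proof}

\subsection{Rounds}

In each round the bundle crosses itself.
It passes through a center from west to east, makes a loop, and passes through the center again from south to north.
Its two outermost strands may turn back at the center instead of passing through it.

Accordingly, a round may have a \emph{rising} strand, which moves from position $1$ to position $n$, and it may have a \emph{falling} strand, which moves from position $n$ to position $1$.
The other strands are \emph{ordinary} and keep their relative order.
A rising strand alone rotates the order, and the two together exchange the first and the last strand.
Positions $j$ and $j+1$ can thus be exchanged by $j$ rotations, one exchange and $n-j$ further rotations.
Hence $n^3$ rounds turn an initial order into a final one, and we may assume that all strands are ordinary in the first and in the last round.

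Let $M=100n+1$ and $\delta=1/(100n)$.
We describe a round with its center at the origin.
Each round is translated by $(5M,5M)$ relative to the previous one.
A strand with old position $j$ and new position $p$ has a \emph{red hub} at $(0,j\delta)$ and a \emph{blue hub} at $(-p\delta,0)$.
There are two exceptions: the red hub of a rising strand and the blue hub of a falling strand are placed at $(-\delta/2,\delta/2)$.

Four \emph{arms} extend from the center, each with \emph{lanes} numbered $0,\dots,n$.
For $k\geq1$, the $k$-th point of lane $j$ is
\[
(-k,j\delta)\ \text{(west)},\qquad (k,j\delta)\ \text{(east)},\qquad (-j\delta,-k)\ \text{(south)},\qquad (-j\delta,k)\ \text{(north)}.
\]
Only the lane points specified below are used.

Consecutive hubs of a strand are joined by a \emph{wire}.
A wire starts at a hub and visits the points $1,\dots,c$ of its first lane.
Its \emph{middle part} then follows an axis-parallel path with one bend to the point $c$ of its second lane.
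Finally it visits the points $c-1,\dots,1$ of that lane and ends at the next hub.
The parameters are listed below.
The first three rows lead from the red to the blue hub of the same round, and the last row leads from a blue hub to the red hub of the next round.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
strand & first lane & $c$ & bend & second lane & steps\\\hline
ordinary & east $j$ & $M+3j$ & $(c,-c)$ & south $p$ & $5M$\\
rising & west $0$ & $M$ & $(-c,-c)$ & south $n$ & $5M$\\
falling & east $n$ & $M$ & $(c,c)$ & north $0$ & $5M$\\
any & north $p$ & $2M+3p$ & $(5M-c,c)$ & west $p$ (next round) & $11M$
\end{tabular}
\end{center}
On the middle part we place points so that the wire has the stated total number of steps.
The first and the last step of the middle part have length $1$, and its other steps have equal length, measured along the path.
In the first three rows the middle part has $5M-2c$ steps and length within $1/50$ of $2c$.
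In the last row it has $11M-2c$ steps and length within $1/50$ of $10M-2c$.
Since $3n<0.03M$, all step lengths lie in $[1/2,1]$.

The colors alternate along each strand, which is consistent because $M$ is odd.
Thus the odd-numbered points are blue in the west and east arms, and red in the south and north arms.

In the first round we use only the first point of each west lane $1,\dots,n$.
A class of $\mathcal A$ with positions $a,\dots,b$ is represented by the red point $(-2+(b-a)\delta/2,\ (a+b)\delta/2)$.
In the last round we use only the first point of each north lane $1,\dots,n$.
A class of $\mathcal B$ with positions $a,\dots,b$ is represented by the blue point $(-(a+b)\delta/2,\ 2-(b-a)\delta/2)$ relative to the last center.

\subsection{Adjacencies}

\begin{lemma}
\label{la:grid}
The class of unit grid intersection graphs absorbs wirings.
\end{lemma}

\begin{proof}
We show that two points are adjacent in the sense of Lemma~\ref{la:redblue} exactly if they are consecutive on a strand or are hubs of different colors in the same round.
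The graph is then $G(W,P_n)$, where $R_n$ relates the two hub layers of each round.
This pattern depends only on $n$, and $T_n=O(n^4)$.
Note that all lane offsets are at most $n\delta=1/100$.

\medskip\noindent\textit{Case 1:} One of the points is a hub or a terminal.

\smallskip\noindent
The hubs of a round have distance less than $1$ from each other.
Apart from the blue hubs, the only blue points within distance $3/2$ of a red hub are the first points of the west and east lanes.
The distance from $(0,j\delta)$ to $(\pm1,j'\delta)$ is $1+|j-j'|\delta$, which is at most $1$ only for $j'=j$.
The red hub of a rising strand has distance more than $1$ from the east lanes, and distance $1-\delta/2+|j'-1/2|\delta$ from the west lane $j'$.
So it is adjacent exactly to the first points of the west lanes $0$ and $1$, as required.
The argument for blue hubs is symmetric.
A terminal has distance $1-(b-a)\delta/2+|j-(a+b)/2|\delta$ from the first point of lane $j$ in its arm, and this is at most $1$ exactly for $a\leq j\leq b$.
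No other point of the opposite color is within distance $3/2$ of it.

\medskip\noindent\textit{Case 2:} Both points are lane points.

\smallskip\noindent
Points in different arms have distance more than $3/2$.
Within an arm, points of different colors have different numbers $k$.
Their distance is therefore at most $1$ only if they are consecutive on the same lane.

\medskip\noindent\textit{Case 3:} One point is a lane point and the other is an interior point of a middle part.

\smallskip\noindent
A middle part comes close to an arm only where it is attached to it, at the point $c$ of some lane and at a right angle.
We claim that every other lane of this arm whose point $c$ is used lies on the side opposite to the middle part.
The wires of rising and falling strands are attached to outermost lanes and leave outward.
The ordinary wires leave the east arm to the south, and $c$ grows with the lane number.
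They leave the south arm to the east, and $c$ again grows with the lane number because ordinary strands keep their relative order.
The wires between rounds leave the north arm to the east and the west arm to the south, and $c$ grows with $p$.
This proves the claim.

Consider the point of the middle part at distance $1$ from the attachment point.
By the claim, it has distance more than $1$ from the points $c$ of all other lanes.
Its distance from lane points with a number other than $c$ is at least $2-n\delta$.
All further points of the middle part have distance at least $3/2-n\delta$ from the arm.

\medskip\noindent\textit{Case 4:} Both points are interior points of middle parts.

\smallskip\noindent
A middle part is monotone in both coordinates, so the distance of two of its points equals their distance along the path.
Consecutive points are thus adjacent.
Other points of different colors are at least three steps apart and have distance at least $3/2$.

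Distinct middle parts have distance more than $2$.
Those of the ordinary wires of a round are nested with gaps of at least $3$, and so are those of the wires between two given rounds.
The middle parts of the rising and the falling strand lie in $[-M,0]^2$ and $[0,M]^2$, while every point of an ordinary middle part has a coordinate of absolute value at least $M+3$.
Finally, the middle parts within a round stay within $1.03M$ of its center in both coordinates, whereas every point of a middle part between rounds differs from every center by at least $2M$ in some coordinate.
Middle parts between different pairs of rounds are at least $M$ apart.
\end{proof}

A last application of Theorem~\ref{thm:reduction} answers Uehara's question.

\begin{theorem}
\label{thm:ugig}
The class of unit grid intersection graphs is GI-complete and universal.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

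We have shown that isomorphism is GI-complete for the intersection graphs of homothets of any planar convex body, for unit grid intersection graphs, and for posets of dimension three.
In particular, the algorithm of \cite{neuen} cannot be extended to squares of arbitrary size unless Graph Isomorphism is in polynomial time.
In every case the hardness comes from a single graph that can be drawn with its strands in many different orders.

Our results do not address objects of a single size.
In particular, they do not answer the question from \cite{neuen} whether unit square graphs have bounded Weisfeiler--Leman dimension.
For disks, an arbitrarily small variation in size gives hardness, although our proof covers two prescribed radii only when their ratio is less than $2$.
For squares, the ratio of the side lengths in our construction is unbounded.
We do not know whether isomorphism is tractable when this ratio is bounded.

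Two further restrictions seem worth studying.
Our disk and square graphs contain large cliques, and it is natural to ask for a polynomial-time test when the clique number is bounded.
Our posets have height three, and we leave open whether posets of dimension three and height two are GI-complete as well.

\end{document}
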